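# Short proofs of the probabilistic Sperner theorem and of its failure for cover-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_0,\dots,S_r$ be independent, identically distributed random subsets of an $n$-element set. Alon, Gilboa and Gueron showed that for $r=1$ the probability of $S_0\subseteq S_1\cup\dots\cup S_r$ is minimized on an antichain. They also showed that for $r\ge2$ every distribution on an $r$-cover-free family misses the minimum by an exponential factor. We give simpler, self-contained proofs of both statements at full strength. The first uses an arbitrary minimum chain partition and one transposition. The second uses the union bound, one element at a time. Neither needs estimates of binomial coefficients.

## 1. Statements, previous proofs, and what is new

Write $[n]=\{1,\dots,n\}$ and $M=\binom n{\lfloor n/2\rfloor}$. For a probability distribution $p$ on $2^{[n]}$, let
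$$\tau_r(p)=\Pr(S_0\subseteq S_1\cup\dots\cup S_r),$$
where $S_0,\dots,S_r$ are drawn independently from $p$. A family is *$r$-cover-free* if no member is contained in the union of at most $r$ other members. Let $\mathcal{CF}_{n,r}$ be the set of distributions supported on such a family. Let $p_\ell$ be the uniform distribution on the $\ell$-subsets of $[n]$.

The main result of Alon, Gilboa and Gueron [1] consists of the following two statements, their Theorems 1 and 3.

**Theorem A.** *If $n\ge2$, then $\tau_1(p)\ge 1/M$ for every $p$.*

Equality holds for $p=p_{\lfloor n/2\rfloor}$, so the minimum of $\tau_1$ is attained in $\mathcal{CF}_{n,1}$.

**Theorem B.** *For every $r\ge2$ there is $0<\mu_r<1$ such that, for all sufficiently large $n$,*
$$\min_{0<\ell<n/r}\tau_r(p_\ell)<\mu_r^{\,n}\min_{p\in\mathcal{CF}_{n,r}}\tau_r(p).$$

### Previous proofs of Theorem A

The problem for $r=1$ goes back to Baumert, McEliece, Rodemich and Rumsey [2] and to Shearer and Kleitman [8]. As noted in [1], a partition of $2^{[n]}$ into $M$ chains shows at once that $S_0$ and $S_1$ are *comparable* with probability at least $1/M$. The difficulty is to gain a factor of two on the strictly nested pairs.

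- Shearer and Kleitman construct two partitions into $M$ chains and prove that they are *orthogonal*: no two sets share a chain in both. Spink [9, §4.1] gives a streamlined account.
- Alon, Gilboa and Gueron reweight $p$ by binomial coefficients and compute a second moment over all maximal chains. They count the maximal chains through each set and each nested pair, and use the inequalities $\binom nk\le M$ and $\binom nk/\binom \ell k\le M/2$ for $k<\ell$.

I have not seen the text of [2], so my comparison is with these two proofs.

### Previous proof of Theorem B

The only proof I know is in [1]. It quotes an upper bound on cover-free families due to Erdős, Frankl and Füredi [5] and chooses $\ell$ from the largest term of that bound. It then splits into cases according to $|S_1\cup\dots\cup S_r|$ and bounds a hypergeometric tail. Two monotonicity claims and the final asymptotic estimates of binomial coefficients are left to the reader. (The cutoff $\lfloor\ell^2/n\rfloor$ in the arXiv version is the rounded mean of $|S_1\cap S_2|$. It must be lowered by a constant factor for the tail to be exponentially small.)

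Later work of Hunter, Milojević, Sudakov and Tomon [6] concerns the opposite direction. They prove $\tau_r(p)\ge 2^{-n/r-2}$ for $n\ge r$.

### What is new

The contribution is the proofs.

1. **For Theorem A, neither orthogonality nor chain counting is needed.** Any partition into $M$ chains works after a random relabelling and a random move of $\varnothing$. The factor of two comes from a transposition.
2. **For Theorem B, no tail bound or binomial asymptotics are needed.** The single inequality (3) below replaces the case split, the hypergeometric estimate and the final asymptotics. We also prove the required bound on cover-free families instead of quoting it, and we obtain an explicit $\mu_r$ for every $r\ge2$.

Several ingredients are borrowed. The collision argument and the device of moving $\varnothing$ to another chain are from [8]. Dove, Griggs, Kang and Sereni [4] averaged a symmetric chain decomposition over permutations, with exact counts, to prove a supersaturation theorem. For Theorem B we keep two ideas of [1]: choose $\ell$ extremally, and gain from the overlap of $S_1$ and $S_2$. Step 1 of that proof is the private-subset argument of [5], written in the style of Lubell [7].

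Both proofs use the *collision bound*. If $X,Y$ are independent and identically distributed, with $N$ possible values of probabilities $w_1,\dots,w_N$, then by Cauchy–Schwarz
$$\Pr(X=Y)=\sum_i w_i^2\ge \frac1N. \tag{1}$$

## 2. Proof of Theorem A

Take any partition of $2^{[n]}$ into $M$ chains; the classical construction is recalled below. Apply a uniformly random permutation of $[n]$ to it. Then reassign $\varnothing$ to one of the $M$ chains, chosen uniformly and independently. The result is a random partition into $M$ chains whose distribution is invariant under permutations of $[n]$. Write $A\sim B$ if $A$ and $B$ lie in the same chain.

**Claim.** *If $A\subsetneq B$, then $\Pr(A\sim B)\le\frac12$.*

If $A=\varnothing$, the probability is $1/M\le\frac12$, since $n\ge2$. Otherwise, transpose an element of $A$ with an element of $B\setminus A$. This fixes $B$ and sends $A$ to a different set $A'$ of the same size. The events $A\sim B$ and $A'\sim B$ are therefore equally likely. They are also disjoint, because no chain contains both $A$ and $A'$. This proves the claim.

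Now draw $S_0,S_1$ from $p$, independently of each other and of the partition. Then
$$\frac1M\le\Pr(S_0\sim S_1)\le\Pr(S_0=S_1)+\tfrac12\Pr(S_0\subsetneq S_1)+\tfrac12\Pr(S_1\subsetneq S_0)=\Pr(S_0\subseteq S_1).$$
The first inequality is (1), conditioned on the partition. The second is the claim, conditioned on $S_0,S_1$; incomparable sets never share a chain. The equality holds because $S_0$ and $S_1$ are exchangeable. $\blacksquare$

*The classical chain partition* [3]. Call a chain symmetric if its sets have sizes $k,k+1,\dots,n-k$ for some $k$. Such a chain has exactly one set of size $\lfloor n/2\rfloor$, so a partition into symmetric chains has $M$ parts. For $n=0$, take the chain $\{\varnothing\}$. To pass from $n$ to $n+1$, put $z=n+1$ and replace each chain $A_k\subset\dots\subset A_{n-k}$ by
$$A_k\subset\dots\subset A_{n-k}\subset A_{n-k}\cup\{z\}\qquad\text{and}\qquad A_k\cup\{z\}\subset\dots\subset A_{n-k-1}\cup\{z\},$$
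omitting the second chain if it is empty. The new chains are symmetric and partition $2^{[n+1]}$.

## 3. Proof of Theorem B

Let $r\ge2$ and $n\ge12r$. For integers $0\le m<n/r$, put
$$q_m=\prod_{j=0}^{m-1}\frac{rm-j}{n-j},\qquad q_0=1.$$
This is the probability that a uniformly random $m$-set lies in a given $rm$-set. Choose $\ell$ in this range to minimize $q_\ell$. We compare both sides of Theorem B with $q_\ell$.

### Step 1. Every $p\in\mathcal{CF}_{n,r}$ satisfies $\tau_r(p)\ge q_\ell/(rn)$.

Let $p$ be supported on an $r$-cover-free family $\mathcal F$. We may assume $\varnothing\notin\mathcal F$, since otherwise $\mathcal F$ has no other member and $\tau_r(p)=1$. Call a subset of $A\in\mathcal F$ *private* if it lies in no other member of $\mathcal F$.

Given $A\in\mathcal F$, define $m=m(A)$ by $rm<|A|\le r(m+1)$. Then $0\le m<n/r$. Cover $A$ by $r$ of its $(m+1)$-subsets, allowing repetitions, and apply a uniformly random permutation of $A$ to this cover. At least one of the $r$ images is private, because otherwise $A$ is covered by at most $r$ other members. Each image is uniformly distributed, so at least a $1/r$ fraction of the $(m+1)$-subsets of $A$ are private.

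Now order $[n]$ uniformly at random. Let $E_A$ be the event that the first $m(A)+1$ elements form a private subset of $A$. Since $|A|>rm$,
$$\Pr(E_A)\ge\frac1r\prod_{j=0}^{m}\frac{|A|-j}{n-j}\ge\frac1r\cdot q_m\cdot\frac1n\ge\frac{q_\ell}{rn}. \tag{2}$$
For $A\ne B$ the events $E_A$ and $E_B$ are disjoint. If both occurred, the shorter of the two initial segments would lie in both $A$ and $B$, and so would not be private. Hence $|\mathcal F|\le rn/q_\ell$, and (1) gives
$$\tau_r(p)\ge\Pr(S_0=S_1)\ge\frac1{|\mathcal F|}\ge\frac{q_\ell}{rn}.$$

### Step 2. We have $\tau_r(p_\ell)\le q_\ell\,e^{-\ell^3/(3n^2)}$.

Draw $S_1,\dots,S_r$ independently from $p_\ell$, and let $U$ be their union. By symmetry, $\tau_r(p_\ell)=\Pr([\ell]\subseteq U)$.

Fix $0\le j<\ell$, and condition on any possible values of $S_1\cap[j],\dots,S_r\cap[j]$ that together cover $[j]$. The remainders $S_i\setminus[j]$ are then independent, uniformly random subsets of $[n]\setminus[j]$ of fixed sizes $a_i$, where
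$$a_i\ge\ell-j\qquad\text{and}\qquad a_1+\dots+a_r\le r\ell-j.$$
So the events $j+1\in S_i$ are independent, with probabilities $x_i=a_i/(n-j)$. Apply the union bound to $S_1\cup S_2,S_3,\dots,S_r$. The conditional probability that $j+1\in U$ is at most
$$\sum_{i=1}^r x_i-x_1x_2\;\le\;\frac{r\ell-j}{n-j}-\frac{(\ell-j)^2}{n^2}\;\le\;\frac{r\ell-j}{n-j}\,e^{-(\ell-j)^2/n^2}. \tag{3}$$
The last step uses $s-u\le s(1-u)\le se^{-u}$ for $0\le s\le1$ and $u\ge0$.

Thus the right side of (3) bounds $\Pr(j+1\in U\mid[j]\subseteq U)$. Multiplying over $j=0,\dots,\ell-1$ and using $1^2+\dots+\ell^2\ge\ell^3/3$ gives the assertion.

### Step 3. We have $\ell\ge n/(4r)^2$.

Each factor of $q_m$ lies between $m/n$ and $rm/n$. Take $m=\lfloor n/(3r)\rfloor$, which is at least $n/(4r)$ because $n\ge12r$. Then $q_\ell\le q_m\le3^{-m}<1$, so $\ell>0$. Using $\ln y\le\sqrt y$ with $y=n/\ell$, we get
$$e^{-\sqrt{\ell n}}\le(\ell/n)^\ell\le q_\ell\le 3^{-m}\le e^{-n/(4r)}.$$
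Hence $\sqrt{\ell n}\ge n/(4r)$, as required.

### Conclusion

Put $c_r=\frac13(4r)^{-6}$. The three steps show that $0<\ell<n/r$ and
$$\tau_r(p_\ell)\le e^{-c_rn}\,q_\ell\le rn\,e^{-c_rn}\min_{p\in\mathcal{CF}_{n,r}}\tau_r(p).$$
The minimum is positive by Step 1. So Theorem B holds for every $\mu_r$ with $e^{-c_r}<\mu_r<1$. $\blacksquare$

## References

1. N. Alon, S. Gilboa and S. Gueron, *A probabilistic variant of Sperner's theorem and of maximal $r$-cover free families*, Discrete Math. 343 (2020); arXiv:1803.07591.
2. L. D. Baumert, R. J. McEliece, E. R. Rodemich and H. Rumsey, Jr., *A probabilistic Sperner's theorem, with applications to the problem of retrieving information from a data base*, in The Deep Space Network, Jet Propulsion Laboratory, 1978; NASA document 19780024208.
3. N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, *On the set of divisors of a number*, Nieuw Arch. Wiskunde (2) 23 (1951), 191–193.
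4. A. P. Dove, J. R. Griggs, R. J. Kang and J.-S. Sereni, *Supersaturation in the Boolean lattice*, arXiv:1303.4336.
5. P. Erdős, P. Frankl and Z. Füredi, *Families of finite sets in which no set is covered by the union of $r$ others*, Israel J. Math. 51 (1985), 79–89.
6. Z. Hunter, A. Milojević, B. Sudakov and I. Tomon, *Disjoint pairs in set systems and combinatorics of low rank matrices*, arXiv:2411.13510.
7. D. Lubell, *A short proof of Sperner's lemma*, J. Combin. Theory 1 (1966), 299.
8. J. Shearer and D. J. Kleitman, *Probabilities of independent choices being ordered*, Stud. Appl. Math. 60 (1979), 271–276.
9. H. Spink, *Orthogonal symmetric chain decompositions of hypercubes*, arXiv:1706.08545.
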